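# Multiple Access Wiretap and Wiretap II Channels: Larger Achievable Regions, Failure of Time Sharing, and Uncomputability of the Secrecy Capacity Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized two-user multiple access wiretap channel of Nafea and Yener is studied. Its wiretapper reads both inputs in a fraction $\alpha$ of the positions, which she chooses, and receives a noisy output elsewhere. First, an achievable region is derived, under semantic security, in which the transmitters draw part of their randomization from one linear code. It contains every pentagon of the earlier region. On an explicit channel and for every $\alpha<1$, it attains the secrecy capacity region and exceeds the largest earlier rate of one user by a factor of at least $9/8$. It is also tight for linear deterministic wiretap II channels. Next, for every $0<\alpha<1$, a secrecy capacity region is identified that is not convex, so the convex hull in the earlier theorems is not achievable in general. Finally, the sum capacity of any one-sided interference channel is embedded in the model, for every rational $\alpha\in[0,1)$. Together with a recent theorem of Peng, this shows that no algorithm approximates the secrecy capacity region within any fixed number of bits, even for the classical multiple access wiretap channel.

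## I. Introduction

In the wiretap channel II [3], a variant of Wyner's model [2], the adversary selects the transmitted symbols she observes. A noisy main channel was added in [4], and the resulting secrecy capacity was found in [5]. Reference [6] also gave the wiretapper noisy observations of the symbols she does not select, and identified the secrecy capacity of that model.

Nafea and Yener [1] extended these models to two transmitters. Their achievable region is the convex hull of a family of pentagons. Without selected symbols, it reduces to the region of [7], [8] for the multiple access wiretap channel. Later work on that channel established semantic security [9] and allowed more users and open messages [10]. To our knowledge, the best general single-letter regions for two confidential messages are still of this form, and no converse is known for the models of [1].

In this paper, we first enlarge the region. The transmitters randomize over the same linear code, so the receiver pays for this randomization once while the wiretapper faces two independent copies of it. Decoding a sum of linear codewords goes back to [13], and structured codes have been used for secrecy over Gaussian channels in [11], [12].

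The difficulty here is that random linear codes lack the doubly exponential concentration used in [1], [5] to handle exponentially many subsets. We instead bound moments of arbitrarily high order, which limits the leakage to a small rate, and remove that leakage with an outer random code. High moments of linear hashing were studied for one source in [14], and the outer step follows the idea of [15].

We then show that time sharing fails, since the wiretapper can concentrate her observations on one segment. An analogous effect is known for jamming under state constraints [16].

The natural remaining goal is the secrecy capacity region of every channel. We show that this problem contains the sum capacity problem for the one-sided interference channel. The latter was recently proved uncomputable by Peng [17]; see [18, Section 1]. For $\alpha>0$, our reduction uses the failure of time sharing to draw the wiretapper away from the positions that carry the interference channel.

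Section II describes the models and Section III states the results. Sections IV–VI contain the proofs, and Section VII concludes the paper.

## II. Channel Models

Logarithms are binary and alphabets are finite. For an index set $J$, we write $U_J=(U_j)_{j\in J}$ and $R_J=\sum_{j\in J}R_j$. Random sets of positions are written in sans-serif type.

The channel $p(y,v|x_1,x_2)$ is memoryless. Transmitter $j$ maps a uniform message $W_j$ to $X_j^n$ using private randomness, and the two transmitters are independent. The receiver observes $Y^n$. The wiretapper knows the code, chooses $S\subseteq[1:n]$ with $|S|\le\alpha n$, and observes

$$Z_{S,i}=\begin{cases}(X_{1,i},X_{2,i}),&i\in S,\\ V_i,&i\notin S.\end{cases}$$

Since $V_i$ can be simulated from the inputs, requiring $|S|=\lfloor\alpha n\rfloor$ gives the same model. A pair $(R_1,R_2)$ is achievable if there are codes of asymptotically at least these rates with vanishing error probability and

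$$\max_S I(W_1,W_2;Z_S^n)\to0 .$$

The achievable pairs form a closed set $\mathcal C(\alpha)$, the secrecy capacity region.

The case of constant $V$ is Model 3 of [1]. In Model 2, a tapped position shows only $X_{1,i}+X_{2,i}$. In Model 1, it shows one of the two inputs, at the wiretapper's choice.

**Remark 1.** Models 1 and 3 have the same capacity region. The wiretapper of Model 3 is stronger, but by independence her information equals $I(W_1;X_{1,S})+I(W_2;X_{2,S})$, and each term is a leakage in Model 1.

The region $\mathcal R_{\rm NY}(\alpha)$ of [1, Theorem 3] is the convex hull, over distributions $p_{U_1X_1}p_{U_2X_2}$, of the pentagons

$$R_J\le I(U_J;Y|U_{J^c})-I(U_J;V)-\alpha I(U_J;X_J|V),\qquad \emptyset\ne J\subseteq\{1,2\}.\tag{1}$$

## III. Main Results

Fix $k\ge1$ and a finite field $\mathbb F$. Let $U_1,U_2,T_1,T_2$ be independent, with $T_1,T_2$ uniform on $\mathbb F$. Let transmitter $j$ generate $X_j^k$ from $p(x_j^k|u_j,t_j)$, and put $U_0=T_1+T_2$. We call $U_0,U_1,U_2$ the *layers*. Any layer may be omitted, in which case its variables and rates are deleted from what follows.

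For $J\subseteq\{1,2\}$ and a subspace $\Lambda\subseteq\mathbb F^2$, define

$$C_{J,\Lambda}=\big(U_J,(\lambda_1T_1+\lambda_2T_2)_{\lambda\in\Lambda}\big),\qquad \ell(J,\Lambda)=\max_{\mathsf S}I(C_{J,\Lambda};Z^k_{\mathsf S}|\mathsf S).$$

The maximum is over random sets $\mathsf S\subseteq[1:k]$, independent of all other variables, with $\mathbb E|\mathsf S|\le\alpha k$.

**Theorem 1.** *Let $r_1,r_2,s_1,s_2\ge0$ and $\rho_0,\rho_1,\rho_2>0$, and put $r_0=s_1+s_2$. Suppose that*

$$\sum_{j\in J}(r_j+\rho_j)\le I(U_J;Y^k|U_{J^c})\quad\text{for all }J\subseteq\{0,1,2\},\tag{2}$$

$$\rho(J,\Lambda):=\sum_{j\in J}\rho_j+\rho_0\dim\Lambda\ge\ell(J,\Lambda)\quad\text{for all }J\subseteq\{1,2\}\text{ and all }\Lambda .\tag{3}$$

*Then $\frac1k(r_1+s_1,\,r_2+s_2)\in\mathcal C(\alpha)$. This pair is approached by codes whose leakage is exponentially small in $n$, uniformly over $S$ and over all message distributions.*

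**Corollary 1.** *Every pentagon (1) is achieved by Theorem 1 with $k=1$ and without layer $0$.*

**Theorem 2.** *For $0\le\alpha<1$, Theorem 1 with $k=1$ attains the secrecy capacity region of the following channels.*

*(a) Let $X_1=(A,B)\in\mathbb F_2^2$, $X_2=C\in\mathbb F_2$ and $Y=(A,B+C)$. Let $V=(B,A+C)$ with probability $1/2$, and let $V$ be an erasure otherwise. Then*

$$\mathcal C(\alpha)=\{R_2\le1-\alpha,\ \ R_1+R_2\le\tfrac32(1-\alpha)\},$$

*whereas every pair in $\mathcal R_{\rm NY}(\alpha)$ has $R_1\le\frac43(1-\alpha)$.*

*(b) Let $Y=\mathbf H_1X_1+\mathbf H_2X_2$ for matrices $\mathbf H_1,\mathbf H_2$ over $\mathbb F_q$, and let $V$ be constant. Then $\mathcal C(\alpha)$ is given by*

$$R_j\le(1-\alpha)\operatorname{rank}(\mathbf H_j)\log q,\qquad R_1+R_2\le(1-\alpha)\operatorname{rank}[\mathbf H_1\ \mathbf H_2]\log q .$$

**Theorem 3.** *Let $X_1\in\{0,1\}$, $X_2\in[0:q-1]$ and $Y=(X_2,\ X_1\mathbb 1\{X_2=0\})$, and let $V$ be constant. Then*

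$$\mathcal C(\alpha)=\bigcup_{p_{X_2}}\big\{R_1\le[p_{X_2}(0)-\alpha]^+,\ \ R_2\le(1-\alpha)H(X_2)\big\}.$$

*For $1/q<\alpha<1$, this region is not convex and is strictly contained in $\mathcal R_{\rm NY}(\alpha)$.*

**Remark 2.** Thus [1, Theorems 1–3 and Corollary 1] are false as stated for every $0<\alpha<1$. For Model 1, use Remark 1. For Model 2, label the symbols of $X_2$ by even integers, so that the sum reveals both inputs. For example, with $q=2$ and $\alpha=3/4$, the convex hull contains $(0.025,0.225)$, but $R_1>0$ forces $R_2<0.203$. The pentagons themselves remain valid by Corollary 1. Time sharing is correctly accounted for by taking $k>1$ in Theorem 1.

A one-sided interference channel has a law $p(b_1|a_1,a_2)p(b_2|a_2)$, where receiver $j$ observes $B_j$ and wants the message of sender $j$. We denote its sum capacity by $C_Z$. Channels given to algorithms have rational transition probabilities.

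**Theorem 4.** *Fix a rational $\alpha\in[0,1)$ and an integer $d\ge1$. There is a rational $\tau>0$, depending only on $\alpha$, and an algorithm that maps each one-sided interference channel to a channel $p(y,v|x_1,x_2)$ and rationals $b,r^*$ such that:*

*(a) $(b+\tau C_Z-1,\ r^*)\in\mathcal C(\alpha)$;*

*(b) every pair in $\mathcal C(\alpha)$ with $R_2\ge r^*-d$ has $R_1\le b+\tau C_Z+2d+14$.*

Peng's theorem [17], which we quote from [18, Section 1], states that *no algorithm approximates the sum capacity of every discrete memoryless one-sided interference channel to within one bit*. It is used only for the next statement.

**Corollary 2.** *Fix a rational $\alpha\in[0,1)$ and any $\delta>0$. No algorithm, given $p(y,v|x_1,x_2)$, outputs a finite set of rational pairs within Hausdorff distance $\delta$ of $\mathcal C(\alpha)$.*

**Remark 3.** Corollary 2 excludes every general capacity formula that can be evaluated numerically. It also excludes computable inner and outer bounds that are always within a constant gap. For $\alpha=0$ the construction has $r^*=0$, so even the largest rate of one user, helped by the other, cannot be approximated. The remaining value $\alpha=1$ is trivial, since $\mathcal C(1)=\{(0,0)\}$.

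## IV. Proof for Theorem 1

Fix a small $\epsilon>0$. We use $N=\lfloor n/k\rfloor$ blocks and send fixed symbols in the remaining positions. Rounding of codebook sizes changes them by bounded factors and is ignored.

For $j=1,2$, transmitter $j$ has an *index* $\omega_j=(m_j,b_j)\in\Omega_j$ and uniform private randomness $(\kappa_j,a_j)$:

- $m_j$ takes $2^{N(1-\epsilon)r_j}$ values, and $\kappa_j$ takes $K_j=2^{N(1-\epsilon)\rho_j}$ values.
- $b_j$ ranges over an $\mathbb F$-vector space of size $2^{N(1-\epsilon)s_j}$, and $a_j$ over one of size $K_0=2^{N(1-\epsilon)\rho_0}$.

Draw codewords $\mathbf U_j(m_j,\kappa_j)$ i.i.d. from $p_{U_j}^N$. Independently draw uniform matrices $\mathbf G_0,\mathbf G_1,\mathbf G_2$ and uniform vectors $\mathbf d_1,\mathbf d_2\in\mathbb F^N$, and set

$$\mathbf T_j=a_j\mathbf G_0+b_j\mathbf G_j+\mathbf d_j .$$

Transmitter $j$ applies $p(x_j^k|u_j,t_j)$ blockwise to $(\mathbf U_j,\mathbf T_j)$.

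Write $\omega=(\omega_1,\omega_2)$, $\xi=(\kappa_1,\kappa_2,a_1,a_2)$ and $\mathbf C(\omega,\xi)=(\mathbf U_1,\mathbf U_2,\mathbf T_1,\mathbf T_2)$. Each such tuple has the law of $\mathbf C$, a sequence of $N$ i.i.d. copies of $(U_1,U_2,T_1,T_2)$.

### A. A Useful Lemma

**Lemma 1.** *For a function $g\ge0$, let $\bar g(\omega)$ be the average of $g(\mathbf C(\omega,\xi))$ over $\xi$, and let*

$$\gamma(g)=\max_{J,\Lambda}\ \frac{\max_c\mathbb E[g(\mathbf C)\mid \mathbf C_{J,\Lambda}=c]}{K_0^{\dim\Lambda}\prod_{j\in J}K_j}.$$

*For every integer $t\ge1$, we have $\mathbb E\,\bar g(\omega)^t\le(c_t\gamma(g))^t$, where $c_t$ depends only on $t$ and $|\mathbb F|$.*

*Proof:* See the Appendix. ∎

By Markov's inequality, $\bar g(\omega)>2^{N\eta}\gamma(g)$ has probability $O(2^{-t\eta N})$ for every $t$. Hence, for any $\eta>0$ and any fixed family of $2^{O(N)}$ pairs $(g,\omega)$, with probability tending to one,

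$$\bar g(\omega)\le2^{N\eta}\gamma(g)\quad\text{for all pairs in the family.}\tag{4}$$

### B. Proof

*Reliability of the indices.* Note that

$$\mathbf T_1+\mathbf T_2=(a_1+a_2)\mathbf G_0+b_1\mathbf G_1+b_2\mathbf G_2+\mathbf d_1+\mathbf d_2 .$$

The receiver decodes $(m_1,\kappa_1)$, $(m_2,\kappa_2)$ and $(a_1+a_2,b_1,b_2)$ by joint typicality of the three layers with $Y^{Nk}$.

A wrong third triple gives the true sum plus a nonzero combination of rows of the $\mathbf G$'s. This combination is uniform, and the dithers $\mathbf d_j$ make it independent of $(\mathbf T_1,\mathbf T_2)$. Wrong codewords of the three layers are therefore independent of one another, of the true codewords and of the output.

The probability of an error in exactly the layers $J\ne\emptyset$ is thus at most

$$2^{N[(1-\epsilon)\sum_{j\in J}(r_j+\rho_j)-I(U_J;Y^k|U_{J^c})+o(1)]}.$$

This vanishes by (2), because every $\rho_j$ is positive.

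*A uniform bound on the leakage.* Fix $S$. Let $P_S(z|c)$ be the channel from $\mathbf C$ to the wiretapper and $P_S(z)$ its output law. Let $P_S^{J,\Lambda}(z|c)$ be the law of her observation given only $\mathbf C_{J,\Lambda}=c_{J,\Lambda}$. Define

$$\mathcal A_S=\{(c,z):P_S^{J,\Lambda}(z|c)\le2^{N(\rho(J,\Lambda)+\epsilon)}P_S(z)\text{ for all }J,\Lambda\}.$$

After at most $k$ positions are deleted from $S$, its traces on the $N$ blocks have average size at most $\alpha k$. So $\log(P_S^{J,\Lambda}/P_S)$ is a sum of $N$ independent, uniformly bounded terms with total mean at most $N\ell(J,\Lambda)+O(1)$. By (3) and Hoeffding's inequality, $\mathbb P(\mathcal A_S^c)\le2^{-\beta N}$ for large $N$, where $\beta>0$ does not depend on $S$.

We apply (4) to two families of functions:

$$g_{S,z}(c)=\frac{P_S(z|c)}{P_S(z)}\mathbb 1\{(c,z)\in\mathcal A_S\},\qquad g'_S(c)=\sum_{z:(c,z)\notin\mathcal A_S}P_S(z|c).$$

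The definition of $\mathcal A_S$ gives $\mathbb E[g_{S,z}|\mathbf C_{J,\Lambda}]\le2^{N(\rho(J,\Lambda)+\epsilon)}$. Hence

$$\gamma(g_{S,z})=O\big(2^{N\epsilon(1+\rho_1+\rho_2+2\rho_0)}\big).$$

Since $g'_S\le1$ and $\mathbb Eg'_S\le2^{-\beta N}$, we also have $\gamma(g'_S)\le\max\{2^{-\beta N},1/\min_jK_j\}$, which is exponentially small.

Put $\theta=\epsilon(2+\rho_1+\rho_2+2\rho_0)$. We may now fix a codebook with vanishing average error for which, for all $S$ and $\omega$, the wiretapper's law given $\omega$ is

$$f_{S,z}(\omega)P_S(z)+e_{S,\omega}(z),\qquad0\le f_{S,z}\le2^{N\theta},\quad e_{S,\omega}\ge0,\quad\sum_ze_{S,\omega}(z)\le2^{-\beta'N}.\tag{5}$$

Here $f_{S,z}=\bar g_{S,z}$, and $\beta'>0$ is a constant.

*Removing the leakage.* If $r_j+s_j=0$, then $\Omega_j$ is a singleton and nothing is done for user $j$. Otherwise, give this user $|\Omega_j|2^{-N(2\theta+4\epsilon)}$ messages. For each message, draw a list of $2^{N(2\theta+3\epsilon)}$ independent uniform elements of $\Omega_j$. The transmitter sends a uniformly chosen entry of its message's list.

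The transmitted index is uniform on average over the lists. It occurs in a second list with probability at most $2^{-N\epsilon}$. The average error probability therefore still vanishes.

Fix $S,z,w_1,\omega_2$. By Hoeffding's inequality, the average of $f_{S,z}(\cdot,\omega_2)$ over the list of $w_1$ is within $2^{-N\epsilon}$ of its average over $\Omega_1$, except with probability $2\exp(-2\cdot2^{N\epsilon})$. Apply the same bound to this $\Omega_1$-average, viewed as a function of $\omega_2$, and to the list of $w_2$.

By a union bound, there are lists with vanishing error probability for which, for all $S,z,w_1,w_2$, the average of $f_{S,z}$ over the two lists is within $2\cdot2^{-N\epsilon}$ of its average over $\Omega_1\times\Omega_2$. By (5), the wiretapper's laws under any two message pairs then have $L^1$ distance at most $4\cdot2^{-N\epsilon}+2\cdot2^{-\beta'N}$.

Continuity of entropy [20, Lemma 2.7] makes the mutual information exponentially small for every message distribution. Letting $\epsilon\to0$ completes the proof. ∎

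*Proof for Corollary 1:* Let $Z$ be the wiretapper's output when the position is tapped with probability $\alpha$. Then $\ell_J:=\ell(J,\{0\})=I(U_J;Z)$ equals the quantity subtracted in (1).

For a pair in the pentagon, put $u_J=I(U_J;Y|U_{J^c})-R_J\ge\ell_J$. Independence gives $\ell_1+\ell_2\le\ell_{12}\le u_{12}\le u_1+u_2$. So there are $\rho_j\in[\ell_j,u_j]$ with $\rho_1+\rho_2=\ell_{12}$, and (2) and (3) hold.

It remains to make each $\rho_j$ positive. If $\rho_j=0<R_j$, move an arbitrarily small rate from $R_j$ to $\rho_j$. If, say, $\rho_2=R_2=0$, then $I(U_2;Z)=0$ and $R_1\le I(U_1;Y|U_2)-I(U_1;Z|U_2)$. In that case, fix $U_2$ at the value that maximizes this difference and omit layer 2. ∎

## V. Proofs for Theorems 2 and 3

From here on, $\alpha n$ stands for $\lfloor\alpha n\rfloor$ when it is the size of a set. Whenever a choice below has $\rho_j=0$, we move an arbitrarily small rate to $\rho_j$ and use the closedness of $\mathcal C(\alpha)$.

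**Lemma 2.** *Consider codes achieving $(R_1,R_2)$. Let $(X_1^n,\Theta)$ be independent of $(W_2,X_2^n)$, and let $\mathsf S$ be a function of $(X_1^n,\Theta)$ with $|\mathsf S|\le\alpha n$. Then, for any random variable $\tilde Y$,*

$$nR_2\le I(W_2;\tilde Y|X_1^n,\Theta,X_{2,\mathsf S})+H(W_2|\tilde Y,\Theta)+o(n).\tag{6}$$

*Moreover,*

$$nR_2\le(1-\alpha)\sum_iH(Y_i|X_{1,i})+o(n),\qquad n(R_1+R_2)\le\min_SH(Y^n|Z_S^n)+o(n).\tag{7}$$

*The same bounds hold with the users exchanged.*

*Proof:* By independence, $I(W_2;X_1^n,\Theta,X_{2,\mathsf S})\le\max_SI(W_2;X_{2,S})=o(n)$, which gives (6).

For the first bound in (7), take $\Theta=\mathsf S$ uniform among sets of size $\alpha n$, take $\tilde Y=Y^n$, and use Fano's inequality. Given both inputs on $\mathsf S$, the outputs on $\mathsf S$ carry no further information. The second bound follows directly from Fano's inequality and secrecy. ∎

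### A. Proof for Theorem 2(a)

*Converse.* Put $V_0=(B,A+C)$. It determines $A+B+C$, the sum of the two bits of $Y$. Hence $H(Y_i|V_i)\le3/2$. Also $H(Y_i|X_{1,i})\le1$, so (7) gives the converse.

*Achievability.* First set $B=0$, $U_1=A$ and $U_2=C$, with $A,C$ uniform. The pentagon (1) is then the part of the claimed region with $R_1\le1-\alpha$.

Next, take $A,B,C$ independent and uniform, with $U_1=A$, $T_1=B$, $T_2=C$ and no layer 2. Then $Y=(U_1,U_0)$. The nonzero linear forms determined by $V_0$ are $B$, $A+C$ and $A+B+C$. Checking the five subspaces $\Lambda$ gives $I(C_{\{1\},\Lambda};V_0)=\dim\Lambda$. Therefore

$$\ell(\{1\},\Lambda)=\alpha+\tfrac{1+\alpha}2\dim\Lambda,\qquad\ell(\emptyset,\Lambda)\le\tfrac{1+\alpha}2\dim\Lambda .$$

Taking $\rho_1=\alpha$ and $\rho_0=(1+\alpha)/2$ allows $r_1=1-\alpha$ and $s_1+s_2=(1-\alpha)/2$. This covers the rest of the region.

*The earlier region.* Consider any pentagon (1), and write $U=(U_1,U_2)$. Since $I(U_1;Y|U_2)\le I(U_1;A,B)$, the bound for $J=\{1\}$ gives

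$$\frac{R_1}{1-\alpha}\le I(U_1;A,B)-\tfrac12I(U_1;B)\le1+\tfrac12H(B).\tag{8}$$

Likewise, the sum bound gives $R_1/(1-\alpha)\le I(U;Y)-\frac12I(U;V_0)$.

Given $U$, the bits $B$ and $C$ are independent, so $H(B|U)\le H(Y|U,C)\le H(Y|U)$. It follows that

$$H(V_0|U)\le H(B|U)+H(A+B+C|U)\le2H(Y|U).$$

Since $C$ is independent of $(A,B)$, we also have

$$H(V_0)\ge H(B)+\max\{H(A|B),H(C)\}\ge\tfrac12H(B)+\tfrac12H(Y).$$

Consequently,

$$\frac{R_1}{1-\alpha}\le H(Y)-\tfrac12H(V_0)\le\tfrac32-\tfrac14H(B).\tag{9}$$

One third of (8) plus two thirds of (9) gives $R_1\le\frac43(1-\alpha)$. This bound passes to the convex hull. ∎

### B. Proof for Theorem 2(b)

The converse is (7). For achievability, let $\mathcal E_0=\operatorname{im}\mathbf H_1\cap\operatorname{im}\mathbf H_2$ and write $\operatorname{im}\mathbf H_j=\mathcal E_0\oplus\mathcal E_j$. Identify the additive group of $\mathcal E_0$ with a field $\mathbb F$, and omit any layer whose space is zero.

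Take $U_j$ uniform on $\mathcal E_j$, and let $X_j$ be a fixed preimage of $U_j+T_j$ under $\mathbf H_j$. Then $Y$ determines $(U_0,U_1,U_2)$, and

$$\ell(J,\Lambda)=\alpha\Big(\sum_{j\in J}\log|\mathcal E_j|+\dim\Lambda\cdot\log|\mathcal E_0|\Big).$$

The choices $\rho_j=\alpha\log|\mathcal E_j|$ and $r_j=(1-\alpha)\log|\mathcal E_j|$ for $j=0,1,2$, with $r_0$ split arbitrarily between the users, give the claimed region. ∎

### C. Proof for Theorem 3

Achievability follows from Corollary 1 with $U_j=X_j$. We take $X_1$ uniform if $p_{X_2}(0)>\alpha$ and constant otherwise.

For the converse, let $\bar p$ be the law of $X_{2,i}$ averaged over $i$, and pass to a subsequence on which it converges. By (7) and concavity, $R_2\le(1-\alpha)H(\bar p)+o(1)$.

Let $\nu(x_2^n)$ be the number of zeros in $x_2^n$. Given $X_2^n=x_2^n$, the receiver sees $X_1^n$ only at those positions. Apply secrecy to a set consisting of $\min\{\nu,\alpha n\}$ of them. Uniformly in $x_2^n$, this gives

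$$nR_1\le[\nu(x_2^n)-\alpha n]^++H(W_1|Y^n,X_2^n=x_2^n)+o(n).$$

By the inequalities of Fano and Markov, the entropy term is $o(n)$ with probability tending to one. If $R_1>0$, then $\nu(X_2^n)\ge n(\alpha+R_1)-o(n)$ with probability tending to one. Taking expectations gives $\bar p(0)\ge\alpha+R_1-o(1)$, as required.

The region contains $(1-\alpha,0)$ and $(0,(1-\alpha)\log q)$. If $\alpha>1/q$, then $R_1>0$ forces

$$\frac{R_2}{1-\alpha}\le H_b(\alpha)+(1-\alpha)\log(q-1)<\log q,$$

where $H_b$ is the binary entropy function. So part of the segment joining the two points is missing. The whole segment lies in $\mathcal R_{\rm NY}(\alpha)$. ∎

## VI. Proofs for Theorem 4 and Corollary 2

### A. A Useful Lemma

**Lemma 3.** *Consider $m$ uses of a one-sided interference channel, with $(A_1^m)$ and $(U,A_2^m)$ conditionally independent given $Q$. Define*

$$F_1=I(A_1^m;B_1^m|U,Q)+I(A_2^m;B_2^m|Q),\qquad F_2=I(A_1^m,U;B_1^m|Q)+I(A_2^m;B_2^m|U,Q).$$

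*Then $\min\{F_1,F_2\}\le mC_Z$.*

*Proof:* Apply the Han–Kobayashi inner bound [19, Theorem 6.4] to the $m$-fold channel, with no common layer for sender 1. It reduces to

$$R_1\le I(A_1^m;B_1^m|U,Q),\qquad R_2\le I(A_2^m;B_2^m|Q),\qquad R_1+R_2\le F_2 .$$

The largest sum rate in this region is $\min\{F_1,F_2\}$. ∎

### B. The Construction

Choose an integer $K\ge1$ such that all four alphabets of the interference channel have at most $2^K$ symbols, and regard $B_2$ as an element of $\mathbb F_2^K$. Compute integers $c(a_2)\in[0:K]$ within one of $H(B_2|A_2=a_2)$.

*The core channel.* User 1 sends $(A_1,\Phi,\Psi)$ with $\Phi,\Psi\in\mathbb F_2^K$, and user 2 sends $A_2$. The outputs are

$$Y^\circ=(B_1,\Phi,\tilde\Psi),\qquad V^\circ=\Phi+B_2 .$$

Here $\tilde\Psi$ is $\Psi$ erased with probability $c(A_2)/K$. Given the inputs, $B_1$, $B_2$ and the erasure are independent. The output $Y^\circ$ takes at most $2^{4K}$ values. For any code and any set $G$ of positions,

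$$H(\tilde\Psi_G)\le|G|(K+2)-H(B_{2,G}|A_{2,G}).\tag{10}$$

For $\alpha=0$ we use the core channel itself, with $\tau=1$, $b=K$ and $r^*=0$.

*The channel for $\alpha>0$.* Put

$$\tau=\tfrac13\min\{\alpha,1-\alpha\},\qquad\Delta=\lceil3K/\tau\rceil,\qquad L=2\Delta,\qquad p=\Delta/M,$$

where the integer $M$ is so large that

$$p<\tau,\qquad pL\le1,\qquad\frac{\Delta+d+4K+2}{(1-\alpha)M}<\frac1{2(L+5K+\Delta)}.\tag{11}$$

Besides its core input, user $j$ sends a mode bit $\sigma_j$ and a word $D_j$, with $D_1\in\{0,1\}^L$ and $D_2\in\{0,1\}^M$. Let $E$ be independent Bernoulli$(p)$ noise, and let $\tilde D_2$ be $D_2$ if $E=0$ and an erasure otherwise. The outputs are as follows.

| $(\sigma_1,\sigma_2)$ | $Y$ | $V$ |
|---|---|---|
| $(0,0)$ | $(0,D_1,\tilde D_2)$ | erasure |
| $(1,1)$ | $(1,D_2,Y^\circ)$ | $V^\circ$ |
| $\sigma_1\ne\sigma_2$ | erasure | erasure |

Finally, set

$$b=L(1-\alpha-\tau)+\tau K,\qquad r^*=M(1-\alpha)-\Delta(1-\tau).$$

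The rate $r^*$ will force the users to agree on mode 1 in about $\tau n$ predetermined positions. The word $D_1$ makes the other positions more attractive to the wiretapper.

### C. Proof for Theorem 4(a)

By Fano's inequality, for any $\epsilon>0$ and all large $m$ there are independent $A_1^m,A_2^m$ with

$$I(A_1^m;B_1^m)+I(A_2^m;B_2^m)\ge m(C_Z-\epsilon).$$

Choose $m$ so that $k=m/\tau$ is an integer. Use mode $(1,1)$ in the first $m$ positions and mode $(0,0)$ in the others, and fix all unused input components. Let

$$U_1=(A_1^m,\Phi^m,\Psi^m,D_{1,[m+1:k]}),\qquad U_2=D_2^k .$$

The $\Phi,\Psi,D$ symbols are independent and uniform, and $A_2^m$ is independent of $U_2$. Layer 0 is omitted. Then

$$I(U_1;Y^k)\ge L(k-m)+2mK+I(A_1^m;B_1^m)-H(B_2^m|A_2^m)-m,$$

$$I(U_2;Y^k)\ge Mk-\Delta(k-m).$$

The core outputs $V^\circ$ reveal $mK-H(B_2^m)$ bits about $U_1$. Apart from $D_2$, each tapped position reveals at most $\max\{L,4K\}=L$ further bits. The $D_2$ symbols are independent of everything else. Hence (3) holds with

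$$\rho_1=mK-H(B_2^m)+\alpha kL,\qquad\rho_2=\alpha kM .$$

Since $I(U_J;Y^k|U_{J^c})\ge\sum_{j\in J}I(U_j;Y^k)$, Theorem 1 achieves $(b+\tau(C_Z-\epsilon-1),\,r^*)$. For $\alpha=0$, the same argument applies with $k=m$, no $D$ symbols and no layer 2. ∎

### D. Proof for Theorem 4(b)

Let $\alpha>0$, and consider codes achieving $(R_1,R_2)$ with $R_2\ge r^*-d$. Write $W=(W_1,W_2)$. We regard $E_i$, $Y_i^\circ$ and $V_i^\circ$ as generated at every position, whatever the modes.

*Step 1: The modes are almost deterministic.* Let $\mu_i=\mathbb P(\sigma_{1,i}\ne\sigma_{2,i})$, and let $\mu$ be the average of the $\mu_i$. We have $H(Y_i|X_{1,i})\le M(1-\mu_i)+4K+2$. By (7) and (11), for large $n$,

$$2\mu(L+5K+\Delta)\le1.\tag{12}$$

Let $G=\{i:\mathbb P(\sigma_{1,i}=1)\ge1/2\}$ and $t=|G|/n$. The *expected mode* is $(1,1)$ on $G$ and $(0,0)$ on $G^c$. Call a position *deviant* if its mode differs from the expected one.

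The two mode bits are independent, so $\mu_i\ge\min_s\mathbb P(\sigma_{1,i}=s)$. Position $i$ is therefore deviant with probability at most $2\mu_i$.

*Step 2: Replacing the modes by the expected modes.* Let $\Gamma$ list all the mode bits. At each deviant position, let it also list $D_{1,i}$, $Y^\circ_i$, $V_i^\circ$, and, if $E_i=1$, the word $D_{2,i}$. By (12),

$$H(\Gamma|E^n)\le2n+2n\mu(L+5K+pM)\le3n .$$

Let $\mathsf N=\{i\notin G:E_i=0\}$, and let $\mathsf S$ consist of the first $\min\{\alpha n,|\mathsf N|\}$ elements of $\mathsf N$. Define

$$Y^*=(D_{1,G^c},D_{2,G\cup\mathsf N},Y^\circ_G),\qquad Z^*=(D_{1,\mathsf S},D_{2,\mathsf S},V_G^\circ).$$

Then $Y^n$ is a function of $(Y^*,\Gamma,E^n)$, and $Z^*$ is a function of $(Z^n_{\mathsf S},\Gamma,E^n)$. The noise $E^n$ is independent of the messages, the inputs and $V^n$, so the secrecy condition applies to $\mathsf S$. Therefore

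$$H(W|Y^*,E^n)\le3n+o(n),\qquad I(W;Z^*|E^n)\le3n+o(n).\tag{13}$$

*Step 3: Two rate bounds.* In this step, all information quantities are conditioned on $E^n$, and all core variables are restricted to $G$. Put

$$Q=(D_{1,G^c},\Phi),\qquad D'=D_{2,G\cup\mathsf N},\qquad U=(W_2,D').$$

Thus $Y^*$ is equivalent to $(Q,D',B_1,\tilde\Psi)$, and $(W_1,Q,A_1)$ is independent of $(U,A_2,B_2)$ given $E^n$. Let $F_1,F_2$ be as in Lemma 3, with time-sharing variable $(Q,E^n)$.

For the rate of user 1, the chain rule gives

$$I(W_1;Y^*)\le I(W_1;D_{1,\mathsf S},\Phi)+L\,\mathbb E|G^c\setminus\mathsf S|+I(W_1;B_1,U|Q)+H(\tilde\Psi).$$

The first term is at most $I(W_1;Z^*)+H(B_2)$, because $\Phi=V^\circ-B_2$. The third equals $I(W_1;B_1|U,Q)$ and is at most $I(A_1;B_1|U,Q)$. Using (10) and (13),

$$nR_1\le L\,\mathbb E|G^c\setminus\mathsf S|+ntK+F_1+8n+o(n).\tag{14}$$

For the sum rate, we use four entropy bounds:

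$$\begin{aligned}
H(Y^*)&\le H(D_{1,\mathsf S},D_{2,\mathsf S},\Phi)+L\,\mathbb E|G^c\setminus\mathsf S|+M\,\mathbb E|(G\cup\mathsf N)\setminus\mathsf S|+H(B_1|Q)+H(\tilde\Psi),\\
H(Z^*)&\ge H(D_{1,\mathsf S},D_{2,\mathsf S},\Phi),\\
H(Y^*|W)&\ge H(Q,D'|W)+H(B_1|Q,U,A_1),\\
H(Z^*|W)&\le H(Q,D'|W)+H(B_2|U).
\end{aligned}$$

The second holds because

$$H(\Phi+B_2|D_{1,\mathsf S},D_{2,\mathsf S})\ge H(\Phi|D_{1,\mathsf S},D_{2,\mathsf S},B_2)=H(\Phi|D_{1,\mathsf S}).$$

The third uses the Markov chain $W_1-(Q,U,A_1)-B_1$. The fourth holds because $Z^*$ is a function of $(Q,D',B_2)$.

These four bounds control $I(W;Y^*)-I(W;Z^*)$. With (10) and (13), they give

$$n(R_1+R_2)\le L\,\mathbb E|G^c\setminus\mathsf S|+M\,\mathbb E|(G\cup\mathsf N)\setminus\mathsf S|+ntK+F_2+8n+o(n).\tag{15}$$

*Step 4: Determining $t$.* Suppose first that $t>2\tau$. Then $\mathbb E|G^c\setminus\mathsf S|\le n(1-\alpha-2\tau+p)+o(n)$ and $F_1\le2Kn$. Since $L\tau\ge3K$ and $pL\le1$, (14) gives $R_1\le b+9+o(1)$, which suffices.

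Now suppose that $t\le2\tau$. Then $(1-t)(1-p)\ge\alpha+(\tau-p)$, so $|\mathsf N|\ge\alpha n$ with probability tending to one. Consequently,

$$\mathbb E|G^c\setminus\mathsf S|=n(1-\alpha-t)+o(n),\qquad M\,\mathbb E|(G\cup\mathsf N)\setminus\mathsf S|=n[r^*+\Delta(t-\tau)]+o(n).\tag{16}$$

We also have $|G|\le\alpha n$. Apply (6) with $\Theta=E^n$ and $\tilde Y=Y^*$, using the tapped set that consists of $G$ and the first $\min\{\alpha n-|G|,|\mathsf N|\}$ elements of $\mathsf N$. Given the inputs on $G$, the output $Y_G^\circ$ carries no further information, so only the untapped words of $D'$ contribute. With (13), this gives $R_2\le r^*+\Delta(t-\tau)+3+o(1)$, and hence

$$\Delta(t-\tau)+d+3\ge-o(1).\tag{17}$$

Substitute (16) into (14) and (15), and use (17) and $R_2\ge r^*-d$. We obtain

$$R_1\le L(1-\alpha-t)+tK+\tfrac1n\min\{F_1,F_2\}+\Delta(t-\tau)+d+11+o(1).$$

By Lemma 3, $\min\{F_1,F_2\}\le ntC_Z$. Since $L=2\Delta$,

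$$R_1\le b+\tau C_Z-(t-\tau)(\Delta-K-C_Z)+d+11+o(1).$$

As $C_Z\le2K$, we have $0\le\Delta-K-C_Z\le\Delta$. A last use of (17) gives $R_1\le b+\tau C_Z+2d+14$.

For $\alpha=0$, repeat the derivation of (14) with $G=[1:n]$, $Q=\Phi$, constant $U$, $Y^*=Y^n$ and $Z^*=V^n$. Here $F_1=F_2\le nC_Z$, and the terms $3n$ in (13) are absent. Hence $R_1\le K+C_Z+2$. ∎

### E. Proof for Corollary 2

Suppose such an algorithm exists. We may take $\delta$ to be an integer. Run the algorithm on the channel of Theorem 4 with $d=2\delta$. Let $x$ be the largest first coordinate among the output points whose second coordinate is at least $r^*-\delta$. Theorem 4 gives

$$-1-\delta\le x-b-\tau C_Z\le5\delta+14 .$$

So $C_Z$ can be computed within the constant $c=(5\delta+14)/\tau$. Apply this procedure to $m>c$ parallel copies of the interference channel, which have sum capacity $mC_Z$. Dividing by $m$ gives $C_Z$ within one bit, contradicting Peng's theorem. ∎

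## VII. Conclusion

We have derived an achievable region for the generalized multiple access wiretap channel that contains the pentagons of [1], can exceed their convex hull, and attains capacity for several families of channels. We have shown that the convex hull itself is not always achievable. We have also reduced the one-sided interference channel to this model for every rational $\alpha<1$, which by Peng's theorem rules out a computable description of the secrecy capacity region.

Two questions remain open. We have not shown that Theorem 1 with unbounded $k$ is always tight for $\alpha>0$. Our reduction also needs a nonconstant $V$, so it does not decide whether the regions of Models 1–3 are computable.

## Appendix

We prove Lemma 1. Fix $\omega$ and suppress it. The rows of $\mathbf G_0$ and the two vectors $b_j\mathbf G_j+\mathbf d_j$ form a uniformly random matrix $\hat{\mathbf G}$. We have $\mathbf T_j=v_j\hat{\mathbf G}$, where $v_1=(a_1,1,0)$ and $v_2=(a_2,0,1)$.

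Expand $\bar g^{\,t}$ as an average of $\prod_{s=1}^tg(\mathbf C(\xi^{(s)}))$ over $\xi^{(1)},\dots,\xi^{(t)}$. Fix the first $s-1$ indices, and let $\mathcal V$ be the span of their vectors $v_1,v_2$. Then $|\mathcal V|\le|\mathbb F|^{2t}$. To a further index $\xi$, assign

$$J=\{j:\kappa_j\text{ equals an earlier }\kappa_j^{(s')}\},\qquad\Lambda=\{\lambda\in\mathbb F^2:\lambda_1v_1+\lambda_2v_2\in\mathcal V\}.$$

The earlier codeword tuples determine $\mathbf C_{J,\Lambda}(\xi)$. For $j\notin J$, the codeword $\mathbf U_j$ is independent of them.

Extend a basis of $\Lambda$ to a basis of $\mathbb F^2$. The added vectors give combinations of $v_1,v_2$ that are linearly independent modulo $\mathcal V$. Their images under $\hat{\mathbf G}$ are therefore independent and uniform, given the earlier tuples. It follows that

$$\mathbb E[g(\mathbf C(\xi))\mid\text{earlier tuples}]\le\max_c\mathbb E[g(\mathbf C)\mid\mathbf C_{J,\Lambda}=c].$$

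Next we count the indices with a given pair $(J,\Lambda)$. For uniform $(a_1,a_2)$, the vectors $\lambda_1a_1+\lambda_2a_2$, with $\lambda$ in a basis of $\Lambda$, are independent and uniform. Each must lie in the projection of $\mathcal V$ onto the $a$-coordinates. The fraction of such indices is thus at most

$$\Big(\frac{|\mathcal V|}{K_0}\Big)^{\dim\Lambda}\prod_{j\in J}\frac t{K_j}.$$

There are at most $4(|\mathbb F|+3)$ pairs $(J,\Lambda)$. Averaging over $\xi$ bounds the conditional expectation of the $s$th factor by $c_t\gamma(g)$, where

$$c_t=4(|\mathbb F|+3)\,t^2\,|\mathbb F|^{4t}.$$

Applying this for $s=t,t-1,\dots,1$ proves the lemma. ∎

## References

[1] M. Nafea and A. Yener, "Generalizing multiple access wiretap and wiretap II channel models: Achievable rates and cost of strong secrecy," arXiv:1802.02131, Feb. 2018. Statements and numbering refer to this version.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

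[3] L. H. Ozarow and A. D. Wyner, "Wire-tap channel II," *AT&T Bell Lab. Tech. J.*, 1984.

[4] M. Nafea and A. Yener, "Wiretap channel II with a noisy main channel," *Proc. IEEE ISIT*, 2015.

[5] Z. Goldfeld, P. Cuff, and H. H. Permuter, "Semantic-security capacity for wiretap channels of type II," *IEEE Trans. Inf. Theory*, 2016.

[6] M. Nafea and A. Yener, "A new wiretap channel model and its strong secrecy capacity," *IEEE Trans. Inf. Theory*, 2018.

[7] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, 2008.

[8] M. H. Yassaee and M. R. Aref, "Multiple access wiretap channels with strong secrecy," *Proc. IEEE ITW*, 2010.

[9] M. Frey, I. Bjelaković, and S. Stańczak, "The MAC resolvability region, semantic security and its operational implications," arXiv:1710.02342.

[10] H. Xu, K.-K. Wong, and G. Caire, "A new achievable region of the $K$-user MAC wiretap channel with confidential and open messages under strong secrecy," arXiv:2407.02442.

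[11] X. He and A. Yener, "Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels," arXiv:0907.5388.

[12] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, 2014.

[13] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, 1979.

[14] M. Pathegama and A. Barg, "Rényi divergence guarantees for hashing with linear codes," *IEEE Trans. Inf. Theory*, 2025.

[15] U. Maurer and S. Wolf, "Information-theoretic key agreement: From weak to strong secrecy for free," *Proc. EUROCRYPT*, 2000.

[16] J. A. Gubner and B. L. Hughes, "Nonconvexity of the capacity region of the multiple-access arbitrarily varying channel subject to constraints," *IEEE Trans. Inf. Theory*, 1995.

[17] Peng, work on the inapproximability of relay and one-sided interference channel capacities, cited as reference [11] of [18].

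[18] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[19] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[20] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.
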